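\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem*{cnjctr}{Conjecture}
\numberwithin{equation}{section}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{NamedTheorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}
\title[Primes and almost-primes in bounded length intervals]{A short proof that bounded length intervals contain two primes and many almost-primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maynard showed in 2012 that if the primes have level of distribution $\theta\in(1/2,0.99)$, then for each $k$ infinitely many intervals of bounded length contain two primes and $k$ integers with at most $240k^2/(2\theta-1)^3$ prime factors. We give a short proof which quotes no result from sieve theory. It applies for every $\theta>0$ and makes all $k+2$ numbers prime, so it also reproves the later theorem of Maynard and Tao. The weights are built from exactly orthogonal periodic functions, and the two main terms are compared term by term without being evaluated.
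\end{abstract}
\maketitle

\section{Introduction}
We consider how many primes, or numbers with few prime factors, can be found infinitely often in an interval of fixed length. A finite set of integers is called \textit{admissible} if it misses a residue class modulo every prime. The expected answer is then given by the following conjecture.
\begin{cnjctr}[Prime tuples conjecture]
If $\{h_1,\dots,h_K\}$ is admissible, then infinitely many of its translates consist entirely of primes.
\end{cnjctr}
Partial results depend on the `level of distribution' $\theta$ of the primes in arithmetic progressions. Goldston, Pintz and Y\i ld\i r\i m \cite{GPY} proved that any level $\theta>1/2$ gives two primes in infinitely many translates, once $K$ is large. Under the same assumption Pintz \cite[Theorem 3]{Pintz} showed that the other elements can be made almost-prime, and Maynard \cite[Theorem 3.1]{Source} obtained two primes and $k$ almost-primes with an explicit bound for the number of prime factors. Maynard's proof rests on three asymptotic formulae for sieve sums, which are quoted from earlier papers.

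Zhang \cite{Zhang} then established bounded gaps between primes unconditionally. Soon afterwards Maynard \cite{SmallGaps} and Tao (see \cite{Polymath}) used a multidimensional sieve to show that
\begin{equation}\label{eq:MT}
\liminf_n\,(p_{n+m}-p_n)<\infty\qquad\text{for every $m$,}
\end{equation}
where $p_n$ is the $n^{\text{th}}$ prime. We refer to \cite{Lewulis,Stadlmann} for recent quantitative work. The bound \eqref{eq:MT} contains \cite[Theorem 3.1]{Source}, but its proofs again require sieve asymptotics. In \cite{SmallGaps} two quadratic forms are approximately diagonalised by changes of variables, and the resulting sums are evaluated by mean value theorems for multiplicative functions. In \cite{Polymath} they are evaluated by Fourier analysis. Both routes lead to a ratio of high-dimensional integrals, which is bounded by a second moment argument.

Our aim is to prove the theorem of \cite{Source}, and \eqref{eq:MT} with it, without any of these steps. Two observations make this possible. First, we can build the weights from functions modulo $p$ which have mean zero and \textit{disjoint supports}. One quadratic form is then exactly diagonal, and Bessel's inequality bounds the other from below. Second, the coefficients can be chosen so that the required inequality between the two forms holds \textit{term by term}. We therefore never need the size of either form, and the only estimate for a multiplicative function that we use is a consequence of $\sum_{n<x}1/n\ge\log x$.

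The rest of the framework is borrowed. The positivity argument is from \cite{GPY}. Weights indexed by $K$-tuples, with coefficients given by a product function cut off to a simplex, are the idea of Maynard and Tao. Our periodic functions are modified Ramanujan sums, whose connection with Selberg's sieve is classical (see \cite{Ramare}), and \eqref{eq:Harmonic} adapts an inequality of van Lint and Richert \cite{LintRichert}. The operator on the left of \eqref{eq:Pointwise} appears in \cite{Polymath}, where it is noted that a positive eigenfunction would solve the associated variational problem. We have not seen the disjointly supported functions, or the explicit solution of \eqref{eq:Pointwise}, in earlier work.

\section{Initial Hypotheses}
We measure the distribution of primes in progressions as in \cite{Source}, by
\begin{equation}
\Delta^*(x;q)=\max_{y\le x}\max_{(a,q)=1}\Biggl|\sum_{\substack{y<p\le 2y\\ p\equiv a\pmod q}}1-\frac{1}{\phi(q)}\sum_{y<p\le 2y}1\Biggr|.
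\end{equation}
\begin{NamedTheorem}[Hypothesis BV($\theta$)]
Given $A>0$ and a positive integer $B$, there exists $C>0$ for which
\[\sum_{q\le x^\theta(\log x)^{-C}}\mu^2(q)B^{\omega(q)}\Delta^*(x;q)\ll_{A,B}\frac{x}{(\log x)^{A}}.\]
\end{NamedTheorem}
Here $\omega(q)$ counts the primes dividing $q$. Besides this hypothesis we use only the prime number theorem and the divisor bound $B^{\omega(q)}\ll_{B,\epsilon}q^\epsilon$.

\section{Statement of Results}
Our first statement is the main theorem of \cite{Source}.
\begin{thrm}\label{thrm:Main}
Suppose that BV($\theta$) holds for some $1/2<\theta<0.99$. For each integer $k\ge1$ there is a constant $C(k,\theta)$ such that, for infinitely many integers $n$, one can find in $[n,n+C(k,\theta)]$ two primes and $k$ further integers which each have at most
\[r=\frac{240k^2}{(2\theta-1)^3}\]
prime factors.
\end{thrm}
With our method it is easiest to make all of these numbers prime.
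\begin{thrm}\label{thrm:Primes}
Suppose that BV($\theta$) holds for some $0<\theta<1$. Let $m\ge1$ be an integer, let $M=27m/\theta$, and let $\{h_1,\dots,h_K\}$ be an admissible set of $K\ge M^M$ integers. Then for infinitely many $n$ at least $m$ of the numbers $n+h_i$ are prime.
\end{thrm}
It is a standard consequence of the Bombieri-Vinogradov theorem that BV($\theta$) holds for $\theta<1/2$, so we also recover \eqref{eq:MT}. Theorem \ref{thrm:Primes} is the Maynard-Tao theorem with a weaker bound for $K$, which is exponential in $m$ in \cite{SmallGaps}; what is new is the proof. We make no attempt to keep the intervals short. The constant $C(k,\theta)$ is left unspecified in \cite{Source}, and ours is larger than the argument there would give. We do not consider the separate numerical result \cite[Theorem 3.2]{Source}, which assumes stronger hypotheses.

\section{Proof of Theorem \ref{thrm:Main}}
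We apply Theorem \ref{thrm:Primes}, proved in the next section, with $m=k+2$, $K=\lceil M^M\rceil$ and $h_i=i\cdot K!$. This set is admissible, since it occupies one class modulo a prime $p\le K$ and at most $K$ classes modulo a prime $p>K$. Hence infinitely many intervals $[n,n+K\cdot K!]$ contain $k+2$ primes. Since $r\ge1$, this gives Theorem \ref{thrm:Main}. \qed

\section{Proof of Theorem \ref{thrm:Primes}}
We may suppose that $0\le h_1<\dots<h_K$. Let $W$ be the product of the primes up to $2K+h_K$, so that any prime $p\nmid W$ exceeds $2K$ and the $h_i$ are distinct modulo $p$. By admissibility we can fix $b$ with $(b+h_i,W)=1$ for all $i$. Let $N$ be large, and put
\[R=N^{\theta/3},\qquad \mathcal{N}=\{N<n\le 2N:\ n\equiv b\ (\mathrm{mod}\ W)\}.\]
Implied constants may depend on $\theta$, $m$ and the set of $h_i$.

Writing $\chi$ for the indicator function of the primes, we consider
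\begin{equation}\label{eq:S}
S=\sum_{n\in\mathcal{N}}\Biggl(\sum_{i=1}^K\chi(n+h_i)-(m-1)\Biggr)f(n)^2,
\end{equation}
where $f$ is real-valued. A term can be positive only if at least $m$ of the $n+h_i$ are prime. It is therefore enough to find, for each large $N$, a function $f$ with $S>0$.

\subsection*{The weights}
For each prime $p\nmid W$ let $\nu_p=\lfloor p/K\rfloor\ge2$. We choose disjoint sets $A_{p,1},\dots,A_{p,K}$, each consisting of $\nu_p$ residue classes modulo $p$, with $-h_i\in A_{p,i}$. We define functions of period $p$ by
\begin{equation}
e_{p,i}(n)=\frac{1}{\nu_p}\mathbf{1}_{n\in A_{p,i}}-\mathbf{1}_{p\mid n+h_i}.
\end{equation}
Put $c_p=1-1/\nu_p$. The function $e_{p,i}$ equals $-c_p$ at $-h_i$, equals $1/\nu_p$ on the other $\nu_p-1$ classes of $A_{p,i}$, and vanishes elsewhere. Thus, with $\delta$ the Kronecker symbol,
\begin{equation}\label{eq:Local}
\sum_{a\bmod p}e_{p,j}(a)=0,\qquad \sum_{a\bmod p}e_{p,j}(a)e_{p,l}(a)=\delta_{jl}c_p,\qquad e_{p,j}(-h_i)=-\delta_{ij}c_p.
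\end{equation}

For a tuple $\bd=(d_1,\dots,d_K)$ of positive integers we write $d=d_1\cdots d_K$, and similarly for other letters. Let $\mathcal{D}$ be the set of $\bd$ for which $d$ is square-free, coprime to $W$ and at most $R$. We take
\begin{equation}
f=\sum_{\bd\in\mathcal{D}}y_\bd e_\bd,\qquad e_\bd=\prod_{i=1}^K\prod_{p\mid d_i}e_{p,i},
\end{equation}
with coefficients $y_\bd\in[0,1]$ to be chosen below.

\subsection*{Reduction to complete averages}
Let $P$ be the product of the primes $p\le R$ with $p\nmid W$. We write $\E$ for the average over all classes $a$ modulo $P$, and $\E_i$ for the average over those with $(a+h_i,P)=1$. By the Chinese remainder theorem, the residues of $a$ modulo different primes are independent under each of these averages.

For $\bd,\bu\in\mathcal{D}$ the function $e_\bd e_\bu$ has period $q=\operatorname{lcm}(d,u)\le R^2$. Since $|e_{p,i}|\le1$ and $\sum_{a\bmod p}|e_{p,i}(a)|\le2$, we have
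\[\sum_{a\bmod q}|e_\bd(a)e_\bu(a)|\le 2^{\omega(q)}.\]
Each class $a$ modulo $q$ contains $N/(Wq)+O(1)$ elements $n$ of $\mathcal{N}$. If $(a+h_i,q)=1$, the number of these with $n+h_i$ prime is
\[\frac{X}{\phi(W)\phi(q)}+O\bigl(1+\Delta^*(N;Wq)\bigr),\qquad\text{where } X=\sum_{N<p\le2N}1.\]
If $(a+h_i,q)>1$ there are none, because $n+h_i>q$. A given $q$ arises from at most $(K+1)^{2\omega(q)}$ pairs $\bd,\bu$. When we expand $f^2$ in \eqref{eq:S}, the errors therefore total
\[\ll\sum_{q\le WR^2}\mu^2(q)\bigl(2(K+1)^2\bigr)^{\omega(q)}\bigl(1+\Delta^*(N;q)\bigr).\]
As $WR^2\ll N^{2\theta/3}$, this is $o(N)$ by BV($\theta$) and the divisor bound. Hence
\begin{equation}\label{eq:SAverage}
S=\frac{X}{\phi(W)}\sum_{i=1}^K\E_i(f^2)-(m-1)\frac{N}{W}\E(f^2)+o(N).
\end{equation}

\subsection*{Orthogonality}
For square-free $d$ coprime to $W$ we put
\[\alpha(d)=\prod_{p\mid d}\frac{c_p}{p},\qquad \beta(d)=\prod_{p\mid d}\frac{c_p}{p-1}=\frac{d}{\phi(d)}\alpha(d).\]
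Modulo a prime $p\mid P$ the average $\E_i$ omits only the class $-h_i$, so \eqref{eq:Local} gives
\begin{align}
\E(e_{p,j})&=0,&\E(e_{p,j}e_{p,l})&=\delta_{jl}\alpha(p),\label{eq:LocalE}\\
\E_i(e_{p,j})&=\delta_{ij}\beta(p),&\E_i(e_{p,j}e_{p,l})&=\delta_{jl}\beta(p)\quad(l\ne i).\label{eq:LocalEi}
\end{align}
By \eqref{eq:LocalE} and independence the $e_\bd$ are orthogonal for $\E$, and
\begin{equation}\label{eq:Parseval}
\E(f^2)=\sum_{\bd\in\mathcal{D}}\alpha(d)y_\bd^2.
\end{equation}

Now fix $i$, and let $\bd,\bu\in\mathcal{D}$ with $u_i=1$. By \eqref{eq:LocalEi}, a prime which divides just one of $d_j,u_j$ for some $j\ne i$ contributes a factor $0$ to $\E_i(e_\bd e_\bu)$. If there is no such prime, then each $p\mid d$ contributes $\beta(p)$. Thus
\[\E_i(e_\bd e_\bu)=\begin{cases}\beta(d),\qquad&\text{if $d_j=u_j$ for all $j\ne i$,}\\0,&\text{otherwise.}\end{cases}\]
In particular the $e_\bu$ with $u_i=1$ are orthogonal for $\E_i$, with $\E_i(e_\bu^2)=\beta(u)>0$. Moreover $\E_i(fe_\bu)=\beta(u)Y_i(\bu)$, where
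\begin{equation}\label{eq:YDef}
Y_i(\bd)=\sum_s\beta(s)\,y_{(d_1,\dots,d_{i-1},s,d_{i+1},\dots,d_K)},
\end{equation}
the sum being over those $s$ for which the tuple lies in $\mathcal{D}$. Bessel's inequality now gives
\begin{equation}\label{eq:Bessel}
\E_i(f^2)\ge\sum_{\substack{\bu\in\mathcal{D}\\u_i=1}}\beta(u)Y_i(\bu)^2=\sum_{\bd\in\mathcal{D}}\beta(d)y_\bd Y_i(\bd).
\end{equation}
For the equality we have expanded one factor $Y_i(\bu)$, and used the fact that $Y_i(\bd)$ does not depend on $d_i$. Comparing \eqref{eq:Bessel} with \eqref{eq:Parseval}, we see that we want $\sum_iY_i(\bd)$ to be a large multiple of $y_\bd$ for every $\bd$.

\subsection*{The coefficients}
We let
\[g(t)=\begin{cases}1,&0\le t\le1,\\ t^{1/M-1}/M,\qquad&t>1,\end{cases}\qquad\qquad G(t)=\int_0^tg(v)\,dv.\]
Then $g$ is non-increasing, $0<g\le1$, and $G(t)=t^{1/M}=Mtg(t)$ for $t>1$. For $\bt\in[0,\infty)^K$ we put $F(\bt)=g(t_1)\cdots g(t_K)$ if $t_1+\dots+t_K\le3K$, and $F(\bt)=0$ otherwise. We write $F_i(\bt)$ for the integral of $F$ over $[0,\infty)$ in the $i^{\text{th}}$ variable, with the other $t_j$ held fixed. We claim that
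\begin{equation}\label{eq:Pointwise}
\sum_{i=1}^KF_i(\bt)\ge MK\,F(\bt)\qquad\text{for all $\bt$.}
\end{equation}
To see this we may assume that $\sigma=3K-\sum_jt_j\ge0$, and then
\[\frac{F_i(\bt)}{F(\bt)}=\frac{G(t_i+\sigma)}{g(t_i)}.\]
If $\sigma\ge K$, each of these $K$ ratios is at least $G(K)=K^{1/M}\ge M$. If $\sigma<K$ then $\sum_jt_j>2K$, so the $t_i$ which exceed $1$ have sum greater than $K$, and for each of them the ratio is at least $G(t_i)/g(t_i)=Mt_i$. In both cases \eqref{eq:Pointwise} follows.

We now choose
\begin{equation}
y_\bd=F(\bt_\bd),\qquad\text{where}\quad\bt_\bd=\Bigl(\frac{\log d_1}{L},\dots,\frac{\log d_K}{L}\Bigr),\quad L=\frac{\log R}{3K}.
\end{equation}
We note that $F(\bt_\bd)=0$ when $d>R$. Also $y_{(1,\dots,1)}=1$, so $\E(f^2)\ge1$ by \eqref{eq:Parseval}.

\subsection*{A lower bound for $Y_i$}
To pass from $F_i$ to $Y_i$ we show that, for any multiple $q$ of $W$ and any $x\ge1$,
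\begin{equation}\label{eq:Harmonic}
\sum_{\substack{s<x,\ (s,q)=1\\ s\text{ square-free}}}\beta(s)\ge\frac{\phi(q)}{3q}\log x.
\end{equation}
Write $1/(p-1)=\beta(p)\mathbf{1}_{p\nmid q}+\gamma(p)$. If $p\mid q$ then $1+\gamma(p)=p/(p-1)$. If $p\nmid q$ then $\gamma(p)=1/(\nu_p(p-1))$, where $p>2K$ and $\nu_p\ge p/(2K)$. Hence
\[\prod_p(1+\gamma(p))\le\frac{q}{\phi(q)}\exp\Biggl(\sum_{n>2K}\frac{2K}{n(n-1)}\Biggr)\le\frac{3q}{\phi(q)}.\]
Grouping integers $n$ by the product $v$ of their distinct prime factors, and then multiplying out, we find
\[\log x\le\sum_{n<x}\frac1n\le\sum_{v<x}\mu^2(v)\prod_{p\mid v}\frac{1}{p-1}\le\prod_p(1+\gamma(p))\sum_{\substack{s<x,\ (s,q)=1\\ s\text{ square-free}}}\beta(s),\]
which proves \eqref{eq:Harmonic}.

Given $\bd\in\mathcal{D}$ and $i$, let $q=Wd/d_i$, and let $\Phi(t)$ be the value of $F$ when the $i^{\text{th}}$ coordinate of $\bt_\bd$ is replaced by $t$. Then $Y_i(\bd)$ is the sum of $\beta(s)\Phi((\log s)/L)$ over all square-free $s$ coprime to $q$, since the size restriction in \eqref{eq:YDef} is enforced by the support of $F$. As $\Phi$ is non-increasing, for $0<\lambda<1$ the set where $\Phi>\lambda$ is an initial segment of $[0,\infty)$, of length $T(\lambda)\ge0$ say. We apply \eqref{eq:Harmonic} with $\log x=LT(\lambda)$ and integrate over $\lambda$. Since $\int_0^1T(\lambda)\,d\lambda=\int_0^\infty\Phi(t)\,dt=F_i(\bt_\bd)$, this gives
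\begin{equation}\label{eq:YBound}
Y_i(\bd)\ge\frac{\phi(q)}{3q}L\,F_i(\bt_\bd)\ge\frac{\phi(W)}{3W}\,\frac{\phi(d)}{d}\,L\,F_i(\bt_\bd).
\end{equation}

\subsection*{Conclusion}
We substitute \eqref{eq:YBound} into \eqref{eq:Bessel}, where the factor $\phi(d)/d$ turns $\beta(d)$ into $\alpha(d)$. Summing over $i$, and using \eqref{eq:Pointwise} and \eqref{eq:Parseval}, we obtain
\[\sum_{i=1}^K\E_i(f^2)\ge\frac{\phi(W)}{3W}LMK\sum_{\bd\in\mathcal{D}}\alpha(d)y_\bd^2=\frac{\phi(W)}{W}\,m(\log N)\,\E(f^2),\]
because $LMK/3=(M\theta/27)\log N=m\log N$. By the prime number theorem $X\log N\sim N$, and so \eqref{eq:SAverage} gives
\[S\ge(1+o(1))\frac{N}{W}\E(f^2)+o(N).\]
Since $W$ is fixed and $\E(f^2)\ge1$, we have $S>0$ for all large $N$, and Theorem \ref{thrm:Primes} follows. \qed

\begin{thebibliography}{10}
\bibitem{GPY} D. A. Goldston, J. Pintz and C. Y. Y\i ld\i r\i m, Primes in tuples I, \textit{Ann. of Math.} 170 (2009), 819--862.
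\bibitem{Lewulis} P. Lewulis, Clusters of primes revisited, arXiv:2610.41113 (2026).
\bibitem{LintRichert} J. H. van Lint and H.-E. Richert, On primes in arithmetic progressions, \textit{Acta Arith.} 11 (1965), 209--216.
\bibitem{Source} J. Maynard, Bounded length intervals containing two primes and an almost-prime, arXiv:1205.5020 (2012).
\bibitem{SmallGaps} J. Maynard, Small gaps between primes, \textit{Ann. of Math.} 181 (2015), 383--413.
\bibitem{Pintz} J. Pintz, Are there arbitrarily long arithmetic progressions in the sequence of twin primes?, arXiv:1002.2899 (2010).
\bibitem{Polymath} D. H. J. Polymath, Variants of the Selberg sieve, and bounded intervals containing many primes, \textit{Res. Math. Sci.} 1 (2014), Art. 12.
\bibitem{Ramare} O. Ramar\'e, \textit{Arithmetical Aspects of the Large Sieve Inequality}, Hindustan Book Agency, 2009.
\bibitem{Stadlmann} J. Stadlmann, Bounded gaps between primes, arXiv:2608.31126 (2026).
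\bibitem{Zhang} Y. Zhang, Bounded gaps between primes, \textit{Ann. of Math.} 179 (2014), 1121--1174.
\end{thebibliography}
\end{document}
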